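\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\sq}{\hfill$\square$\medskip}

\begin{document}

\title{A positive multiplicative rule in the Grothendieck cohomology of a flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The structure constants of the Grothendieck cohomology of a flag variety alternate in sign, both in the Demazure basis and in the Grothendieck basis.

We express each constant as this sign times the size of a finite set of words, which is obtained by linear algebra from the Cartan numbers. The rule holds in all Lie types, for all symmetrizable Kac--Moody groups, and in equivariant $K$--theory.
\end{abstract}

\section{Introduction}

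Let $G$ be a complex semisimple group or, more generally, a symmetrizable Kac--Moody group. Let $B,B^{-}$ be opposite Borel subgroups, and let $W$ be the Weyl group, with length function $l$ and Bruhat order $\leq$. The flag manifolds of compact connected Lie groups are the quotients $G/P$ with $G$ semisimple and $P\supseteq B$.

Each $w\in W$ determines a Schubert variety $X_{w}\subseteq G/B$ of dimension $l(w)$ and an opposite Schubert variety $X^{w}$ of codimension $l(w)$. These give two bases of $K(G/B)$ [KK]. The \textsl{Demazure classes} $a_{u}$ are defined by $\chi(X_{w},a_{u})=\delta_{u,w}$, and the \textsl{Grothendieck classes} are $\Omega_{u}=[\cO_{X^{u}}]$. We are concerned with the constants in
\begin{equation}
a_{u}\cdot a_{v}=\sum_{w}C_{u,v}^{w}\,a_{w},\qquad
\Omega_{u}\cdot\Omega_{v}=\sum_{w}K_{u,v}^{w}\,\Omega_{w},\tag{1.1}
\end{equation}
and with their equivariant versions. Throughout we write
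\[
d=l(w)-l(u)-l(v).
\]

For semisimple $G$, Duan [Du, Theorems 1 and 2] reduced these constants to the Cartan numbers. His formulae are recursive in $w$ and contain terms of both signs, and he pointed to the problem of finding a description from which the signs can be read off. Formulae of greater generality were given by Willems [W], Goldin and Knutson [GK], and Goldin and Zhong [GZ]. They also contain terms of both signs.

The signs themselves are known: a nonzero constant has sign $(-1)^{d}$. This goes back to Brion [Br$_1$]. The equivariant statement is due to Anderson, Griffeth and Miller [AGM], and the Kac--Moody case to Kumar [Ku$_2$] and to Baldwin and Kumar [BK]. Rules in $K$--theory that exhibit the sign have been found for special varieties or special factors; see for instance [Bu, LS, KZ, FGLX].

There has been much recent progress in the case $d=0$, which is ordinary cohomology. For $G=SL_{n}$, Spink and Tewari [ST] derived a weighted sum of squares from Kostant's harmonic forms. Lam [La] showed that the constant is the number of words that index the pivots of an explicit matrix. Hodges and Yin [HY] proved that it lies in $\#\mathrm{P}$.

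\bigskip

In this paper we give a rule that exhibits the sign for all $G$, all $u,v,w$, and both bases (Theorem 1 in \S 2). It states that $(-1)^{d}C_{u,v}^{w}$ and $(-1)^{d}K_{u,v}^{w}$ are the numbers of certain \textsl{critical words}. The input is the Cartan matrix, and no other structure constant is used. The same construction counts every coefficient of the equivariant constants (Theorem 2 in \S 2) and applies to $G/P$ (Corollary 1 in \S 5).

Our rule is positive in the sense of [La], from which we take the idea of counting pivots: it describes a finite set, and membership in that set is decided by linear algebra. The matrices involved can be exponentially large, so the rule does not place the constants in $\#\mathrm{P}$. That stronger statement is not proved here.

The proof starts from the method of [Br$_1$] and [AGM], which identifies a constant with the dimension of a cohomology group on a general intersection of Schubert varieties. Our contribution is to show that all these groups arise, by sums and intersections of explicit subspaces, from the irreducible module of highest weight $\rho$.

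\section{The formulae for $C_{u,v}^{w}$ and $K_{u,v}^{w}$}

Let $\alpha_{1},\dots,\alpha_{n}$ be the simple roots, $s_{1},\dots,s_{n}$ the simple reflections, and $a_{ij}=\langle\alpha_{j},\alpha_{i}^{\vee}\rangle$ the Cartan numbers. We write $x\lessdot y$ if $x<y$ and $l(y)=l(x)+1$.

A \textsl{word} is a finite sequence $\omega=(j_{1}\cdots j_{p})$ of letters from $\{1,\dots,n\}$. The empty word is $\emptyset$. The \textsl{content} $c(\omega)\in\mathbb{N}^{n}$ records how often each letter occurs. Let $\cW$ be the rational vector space with the words as a basis, graded by content. Order the words first by length and then lexicographically. The \textsl{leading word} of a nonzero vector is the largest word that occurs in it.

\begin{quote}
\textbf{Definition 1.} The \textsl{deletion operator} $E_{i}$ and the \textsl{insertion operator} $F_{i}$ on $\cW$ are given by $E_{i}\emptyset=0$ and
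\begin{align*}
E_{i}(j_{1}\cdots j_{p})&=\delta_{i,j_{1}}\,(j_{2}\cdots j_{p}),\\
F_{i}(j_{1}\cdots j_{p})&=\sum_{k=0}^{p}\Big(1-\sum_{h>k}a_{ij_{h}}\Big)\,(j_{1}\cdots j_{k}\;i\;j_{k+1}\cdots j_{p}).
\end{align*}

\textbf{Definition 2.} For a reduced decomposition $w=s_{i_{1}}\cdots s_{i_{m}}$ define $r_{m},\dots,r_{1}$ successively by $r_{k}=1-\sum_{h>k}a_{i_{k}i_{h}}r_{h}$, and put
\[
\xi_{w}=F_{i_{1}}^{r_{1}}\cdots F_{i_{m}}^{r_{m}}\,\emptyset .
\]
Let $V_{w}$ (resp. $V^{w}$) be the smallest subspace of $\cW$ that contains $\xi_{w}$ and is stable under all $E_{i}$ (resp. all $F_{i}$). Set $V_{w}^{u}=V^{u}\cap V_{w}$.
\end{quote}

By Lemma 3.1 below, $\xi_{w}$ is nonzero and depends on the decomposition only through a scalar factor. The spaces $V_{w}^{u}$ are graded and involve only words of length at most $r_{1}+\cdots+r_{m}$.

\begin{quote}
\textbf{Definition 3.} To each nonempty word $\omega=(j_{1}\cdots j_{p})$ attach an indeterminate $t_{\omega}$ and the commutator $E_{[\omega]}=[E_{j_{1}},[E_{j_{2}},\dots,E_{j_{p}}]\cdots]$. Put
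\[
g=\exp\Big(\sum_{\omega\neq\emptyset}t_{\omega}E_{[\omega]}\Big).
\]
\end{quote}

Since each $E_{[\omega]}$ shortens words, only finitely many terms act on a given word. The operator $g$ preserves every $V_{w}$. In the next definition scalars are extended to $\mathbb{Q}(t)$.

\begin{quote}
\textbf{Definition 4.} For $u,v,w\in W$ let $S_{u,v}^{w}=V_{w}^{u}\cap g\,V_{w}^{v}$, and form its subspaces
\[
\partial_{C}S_{u,v}^{w}=\sum_{w'\lessdot w}S_{u,v}^{w'},\qquad
\partial_{K}S_{u,v}^{w}=\sum_{u\lessdot u'}S_{u',v}^{w}+\sum_{v\lessdot v'}S_{u,v'}^{w}.
\]
A word is \textsl{$C$--critical} for $(u,v,w)$ if it is the leading word of a vector of $S_{u,v}^{w}$, but of no vector of $\partial_{C}S_{u,v}^{w}$. The \textsl{$K$--critical} words are defined in the same way from $\partial_{K}S_{u,v}^{w}$.

\medskip
\textbf{Theorem 1.} \textsl{For all $u,v,w\in W$,}
\begin{align*}
C_{u,v}^{w}&=(-1)^{d}\cdot\#\{C\text{--critical words for }(u,v,w)\},\\
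K_{u,v}^{w}&=(-1)^{d}\cdot\#\{K\text{--critical words for }(u,v,w)\}.
\end{align*}
\end{quote}

\textbf{Example 1.} Let $G=SL_{3}$ and $w=s_{1}s_{2}$. Then $\xi_{w}=4(112)+2(121)$, and $V_{w}$ has the basis
\[
\emptyset,\quad(1),\quad(2),\quad 2(12)+(21),\quad 2(112)+(121).
\]
The last three vectors span $V_{w}^{s_{2}}$. Take $u=e$ and $v=s_{2}$. As $g$ does not change leading words, those of $S_{u,v}^{w}=gV_{w}^{s_{2}}$ are $(2),(21),(121)$. The subspace $\partial_{C}S_{u,v}^{w}$ is spanned by $(2)+t_{(2)}\emptyset$. So the $C$--critical words are $(21)$ and $(121)$, and $C_{e,s_{2}}^{s_{1}s_{2}}=-2$.

\bigskip

We turn to the equivariant constants. Let $T$ be the torus whose character group is the root lattice. It acts on $G/B$, and (1.1) in $K_{T}(G/B)$ defines Laurent polynomials $C_{u,v}^{w}(T)$ and $K_{u,v}^{w}(T)$ in the $e^{\alpha_{i}}$. For $J\in\mathbb{N}^{n}$ write
\[
x^{J}=\prod_{i}(e^{-\alpha_{i}}-1)^{J_{i}},\qquad |J|=\sum_{i}J_{i}.
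\]
Take variables $z_{i,0},\dots,z_{i,J_{i}}$ for each $i$. Grade $\mathbb{Q}[z]$ by $\mathbb{Z}^{n}$, giving $z_{i,k}$ the $i$--th unit vector as its degree.

\begin{quote}
\textbf{Definition 5.} For a graded subspace $N\subseteq\cW$ put
\[
N\langle J\rangle=\bigoplus_{\beta\in\mathbb{N}^{n}}N_{\beta}\otimes\mathbb{Q}[z]_{\beta-J}.
\]
A \textsl{term} is a basis vector $\omega\otimes z^{\mu}$ of $\cW\langle J\rangle$. Fix a total order on the terms. In Definition 3 replace $t_{\omega}$ by the differential operator
\[
\sum_{\deg z^{\mu}=c(\omega)}t_{\omega,\mu}\,(\partial/\partial z)^{\mu}
\]
with indeterminate coefficients. In Definition 4 replace $V_{w}^{u}$, $V_{w}^{v}$ by $V_{w}^{u}\langle J\rangle$, $V_{w}^{v}\langle J\rangle$, and words by terms. The resulting critical terms are said to be \textsl{of level $J$}.

\medskip
\textbf{Theorem 2.} \textsl{For all $u,v,w\in W$,}
\begin{align*}
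C_{u,v}^{w}(T)&=(-1)^{d}\sum_{J\in\mathbb{N}^{n}}\#\{C\text{--critical terms of level }J\}\;x^{J},\\
K_{u,v}^{w}(T)&=(-1)^{d}\sum_{J\in\mathbb{N}^{n}}\#\{K\text{--critical terms of level }J\}\;x^{J}.
\end{align*}
\end{quote}

The sums are finite, because $V_{w}\langle J\rangle=0$ unless $J$ is bounded coordinatewise by the content of $\xi_{w}$.

\medskip
\textbf{Remark 1.} For $J=0$, the map $\omega\mapsto\omega\otimes z^{c(\omega)}/c(\omega)!$ turns Definitions 3 and 4 into Definition 5. So Theorem 1 is the specialization $e^{\alpha_{i}}=1$ of Theorem 2.

\medskip
\textbf{Example 2.} Let $G=SL_{2}$ and $u=v=w=s_{1}$, so that $d=-1$. At level $0$ the lines spanned by $(1)$ and $g(1)$ are distinct, and there is no critical term. At level $1$ the space $V_{w}\langle1\rangle$ is spanned by $(1)\otimes1$, and this term is critical. Higher levels contribute nothing. We recover $\Omega_{s_{1}}^{2}=(1-e^{-\alpha_{1}})\Omega_{s_{1}}$.

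\bigskip

The definitions have the following meaning. The operators $E_{i},F_{i}$ realize the module of highest weight $\rho$ (Lemma 3.1), and $V_{w}^{u}$ is the linear span of $X^{u}\cap X_{w}$ in it (Lemma 3.4). The operator $g$ puts a second such variety in general position (Lemma 4.1). The space $S_{u,v}^{w}$ is dual to the space of logarithmic top forms on the intersection (Lemmas 4.1 and 4.3). Section 3 collects what is needed on Schubert varieties, Section 4 studies the general intersection, and Section 5 proves the theorems.

\section{Preliminaries on Schubert varieties}

From now on the ground field is $\mathbb{C}$. For a reduced divisor $D$ on a normal variety, $\cO(-D)$ is its ideal sheaf.

\medskip
\textbf{3.1. The module of highest weight $\rho$.} Let $V$ be the irreducible module whose highest weight satisfies $\langle\rho,\alpha_{i}^{\vee}\rangle=1$ for all $i$. Let $e_{i},f_{i},h_{i}$ be the Chevalley generators, and let $p_{e}$ be the coordinate along a highest weight vector. The following realization of $V$ by words is of a familiar kind; compare [Le].

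\begin{quote}
\textbf{Lemma 3.1.} \textsl{There is an embedding $V\subseteq\cW\otimes\mathbb{C}$ under which $\emptyset$ is a highest weight vector and $e_{i},f_{i}$ act as $E_{i},F_{i}$. The vector $\xi_{w}$ spans the weight space of weight $w\rho$.}
\end{quote}

\textbf{Proof.} Send $\eta\in V$ to $\sum p_{e}(e_{j_{p}}\cdots e_{j_{1}}\eta)\,(j_{1}\cdots j_{p})$. This map is injective because $V$ is irreducible, and it clearly carries $e_{i}$ to $E_{i}$. Since $p_{e}\circ f_{i}=0$,
\[
p_{e}(e_{j_{p}}\cdots e_{j_{1}}f_{i}\eta)=\sum_{k:\,j_{k}=i}p_{e}(e_{j_{p}}\cdots e_{j_{k+1}}\,h_{i}\,e_{j_{k-1}}\cdots e_{j_{1}}\eta).
\]
In the $k$--th summand only the component of weight $\rho-\sum_{h>k}\alpha_{j_{h}}$ contributes, and $h_{i}$ acts on it by $1-\sum_{h>k}a_{ij_{h}}$. So $f_{i}$ is carried to $F_{i}$. Finally, $r_{k}=\langle s_{i_{k+1}}\cdots s_{i_{m}}\rho,\alpha_{i_{k}}^{\vee}\rangle$, so $\xi_{w}$ is the usual extremal vector. \sq

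Thus $V_{w}$ and $V^{u}$ are the Demazure module and the opposite Demazure module. We let $T$ act on words of content $\beta$ by $e^{-\beta}$, identifying $\beta$ with $\sum\beta_{i}\alpha_{i}$.

\medskip
\textbf{3.2. Richardson varieties.} Embed $G/B$ in the space of lines of $V$, and let $L=\cO(1)$ with the induced $T$--action. Let $X_{w}^{\circ}=BwB/B$. Let $p_{y}$ be the coordinate along $\xi_{y}$. Give $R_{w}^{u}=X^{u}\cap X_{w}$ the reduced structure; it is nonempty exactly when $u\leq w$. Its boundary is the union of
\[
\partial^{u}=\bigcup_{u\lessdot u'}R_{w}^{u'}\qquad\text{and}\qquad\partial_{w}=\bigcup_{w'\lessdot w}R_{w'}^{u}.
\]
We use three known results. They hold for semisimple and for symmetrizable Kac--Moody groups.

\begin{enumerate}
\item[(3.1)] [Ku$_1$, Chapters VII, VIII] We have $X_{w}\subseteq\mathbb{P}(V_{w})$ and $H^{0}(X_{w},L)=V_{w}^{\ast}$. The zero sets of $p_{u}$ and $p_{w}$ on $R_{w}^{u}$ are $\partial^{u}$ and $\partial_{w}$. The section $p_{e}$ vanishes to order one along $\partial^{e}\subset X_{w}$.

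\item[(3.2)] [KS, Ku$_2$] For $u\leq w$ the variety $R=R_{w}^{u}$ is irreducible, normal and Cohen--Macaulay, of dimension $l(w)-l(u)$. Its dualizing sheaf is $\omega_{R}\cong\cO(-\partial^{u}-\partial_{w})$, and the pair $(R,\partial^{u}+\partial_{w})$ is log canonical.

\item[(3.3)] [GrK, Ku$_2$, BK] The classes $\Omega_{u}$ and $a_{u}$ restrict on $X_{w}$ to the classes of $\cO_{R_{w}^{u}}$ and $\cO_{R_{w}^{u}}(-\partial^{u})$. Moreover
\[
\chi_{T}(X_{w},a_{u})=\chi_{T}(X_{w},\Omega_{u}\cdot\cO(-\partial_{w}))=\delta_{u,w}.
\]
\end{enumerate}

The isomorphism in (3.2) is $T$--equivariant. Indeed, $T$ acts by a character on a generator of $\omega_{R}(\partial^{u}+\partial_{w})$. This generator is a logarithmic form, as the pair is log canonical. So it has a nonzero cohomology class on the smooth part of the complement of the boundary, and the connected group $T$ fixes that class. Since $p_{e}$ is $T$--invariant, the case $u=e$ gives
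\begin{equation}
\omega_{X_{w}}\cong L^{-1}(-\partial_{w}).\tag{3.4}
\end{equation}
From (3.3) we get
\begin{equation}
C_{u,v}^{w}(T)=\chi_{T}(X_{w},a_{u}a_{v}),\qquad
K_{u,v}^{w}(T)=\chi_{T}(X_{w},\Omega_{u}\Omega_{v}\cdot\cO(-\partial_{w})).\tag{3.5}
\end{equation}

\textbf{3.3. Local products.} For $y\leq w$ let $O_{y}=\{p_{y}\neq0\}\subseteq X_{w}$. It is an open neighbourhood of the cell $X_{y}^{\circ}$. Put
\[
\Sigma_{y}^{u}=X^{u}\cap X_{y}^{\circ}=R_{y}^{u}\setminus\partial_{y},\qquad \Lambda_{y}=R_{w}^{y}\setminus\partial^{y}.
\]
For semisimple $G$ the next lemma is due to Knutson, Woo and Yong [KWY].

\begin{quote}
\textbf{Lemma 3.2.} \textsl{There is an isomorphism $(\pi,\sigma):O_{y}\to X_{y}^{\circ}\times\Lambda_{y}$, with $\pi$ the identity on $X_{y}^{\circ}$, such that for all $u$ and all $w'\leq w$}
\[
R_{w}^{u}\cap O_{y}=\pi^{-1}(\Sigma_{y}^{u}),\qquad X_{w'}\cap O_{y}=\sigma^{-1}(X_{w'}\cap\Lambda_{y}).
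\]
\end{quote}

\textbf{Proof.} Let $U,U^{-}$ be the unipotent radicals of $B,B^{-}$. In the Kac--Moody case complete $U^{-}$ along the negative roots. The group $N=yU^{-}y^{-1}$ acts simply transitively on the standard chart around the point $y$, and this chart meets $X_{w}$ in $O_{y}$. Put $N^{+}=N\cap U$ and $N^{-}=N\cap U^{-}$. Multiplication, in either order, identifies $N^{+}\times N^{-}$ with $N$.

Write a point of $O_{y}$ as $aby=b'a'y$, with $a,a'\in N^{+}$ and $b,b'\in N^{-}$. Let its images under $\sigma$ and $\pi$ be $by$ and $a'y$. The two equalities hold because $X^{u}$ is stable under $N^{-}$ and $X_{w'}$ under $N^{+}$. For the same reason $(a,by)\mapsto aby$ identifies $N^{+}\times\Lambda_{y}$ with $O_{y}$. For fixed $b$, the map $a\mapsto a'$ is right translation by $b$ on $N^{-}\backslash N\cong N^{+}$. Translation by $b^{-1}$ therefore supplies the inverse of $(\pi,\sigma)$. \sq

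It follows that the scheme $R_{w}^{u}\cap X_{w'}$ is reduced and equals $R_{w'}^{u}$. The sheaves $\cO_{R_{w}^{u}}$ and $\cO_{R_{w}^{u}}(-\partial^{u})$ are locally flat pullbacks from the smooth variety $X_{y}^{\circ}$, so they have finite Tor--dimension on $X_{w}$.

\medskip
\textbf{3.4. Linear spans.} We need the following theorem of Ambro and Fujino [A; F, Theorems 9.1 and 11.1].

\begin{enumerate}
\item[(3.6)] Let $(Z,\Delta)$ be a projective log canonical pair. The intersection of two of its log canonical centres is a union of log canonical centres. If $M$ is a line bundle with $M-K_{Z}-\Delta$ ample, and $Z'$ is a reduced union of log canonical centres, possibly empty, then $H^{i}(Z,\cI_{Z'}\otimes M)=0$ for $i>0$.
\end{enumerate}

\noindent The vanishing holds trivially for $Z'=Z$ as well. We record one consequence.

\begin{enumerate}
\item[(3.7)] If the components of $\partial^{e}$ are centres of a log canonical pair on $X_{w}$, then so is every $R_{w}^{u}$ with $e<u\leq w$. If the components of $\partial_{w}$ are centres, then so is every $X_{w'}$ with $w'<w$.
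\end{enumerate}

\noindent To see this, recall that a Bruhat interval of length two has two middle elements. So when $l(u)\geq2$, the variety $R_{w}^{u}$ is a component of $R_{w}^{u_{1}}\cap R_{w}^{u_{2}}$ for distinct $u_{1},u_{2}\lessdot u$. Now induct on $l(u)$. The second assertion is proved in the same way.

Let $M$ be a line bundle on a projective variety $Z$. For a closed subscheme $Z'$, define its \textsl{span} $\langle Z'\rangle\subseteq H^{0}(Z,M)^{\ast}$ to be the annihilator of $H^{0}(Z,\cI_{Z'}\otimes M)$.

\begin{quote}
\textbf{Lemma 3.3.} \textsl{Let $Z_{1},Z_{2}\subseteq Z$ be closed and reduced. Suppose that $\cI_{Z'}\otimes M$ has no higher cohomology for $Z'=Z_{1}$, $Z_{2}$ and $Z_{1}\cup Z_{2}$. Then for the scheme $Y=Z_{1}\cap Z_{2}$,}
\[
H^{0}(Y,M)^{\ast}=\langle Y\rangle=\langle Z_{1}\rangle\cap\langle Z_{2}\rangle .
\]
\end{quote}

\textbf{Proof.} Tensor the exact sequence
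$0\to\cI_{Z_{1}\cup Z_{2}}\to\cI_{Z_{1}}\oplus\cI_{Z_{2}}\to\cI_{Y}\to0$
with $M$. We find that $H^{1}(\cI_{Y}\otimes M)=0$, which gives the first equality. We also find that $H^{0}(\cI_{Y}\otimes M)$ is the sum of the two spaces $H^{0}(\cI_{Z_{k}}\otimes M)$, which gives the second. \sq

The next fact is known from standard monomial theory; see [LL]. We include a short proof.

\begin{quote}
\textbf{Lemma 3.4.} \textsl{The linear span of $R_{w}^{u}$ in $V$ is $V_{w}^{u}$.}
\end{quote}

\textbf{Proof.} The linear span of $B^{-}uB/B$ is $V^{u}$. So $V^{u}$ is the increasing union of the spans of the varieties $R_{y}^{u}$, $y\in W$. Since $V_{w}^{u}$ is finite dimensional, we can choose $y\geq u,w$ such that $V_{w}^{u}$ lies in the span of $R_{y}^{u}$.

By (3.2), the pair $(X_{y},\partial^{e}+\partial_{y})$ is log canonical with trivial log canonical class. By (3.6) and (3.7), Lemma 3.3 applies with $Z=X_{y}$, $M=L$, $Z_{1}=R_{y}^{u}$ and $Z_{2}=X_{w}$. The scheme $Z_{1}\cap Z_{2}$ is $R_{w}^{u}$. Hence $\langle R_{w}^{u}\rangle=\langle R_{y}^{u}\rangle\cap V_{w}=V_{w}^{u}$. \sq

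\section{General intersections and their spans}

Fix $w\in W$ and $J\in\mathbb{N}^{n}$. Following [AGM], we treat the equivariant parameters by working over a product of projective spaces. For Theorem 1 alone one may take $J=0$, and then the base is a point.

\medskip
\textbf{4.1. The bundle $\wt X_{w}$.} Let $\mathbb{P}=\prod_{i}\mathbb{P}^{J_{i}}$. Let $H$ be the sum of one hyperplane from each factor of positive dimension. Then $\cO(H)$ is ample and $\omega_{\mathbb{P}}(H)\cong\cO(-J)$. We also write $H$ for its pullback to any variety over $\mathbb{P}$.

Take the principal $T$--bundle on $\mathbb{P}$ that associates $\cO(\beta)$ to the character $e^{\beta}$. For a $T$--variety or $T$--sheaf $Z$, let $\wt Z$ be the associated object over $\mathbb{P}$. The module $V_{w}$ gives the vector bundle
\[
\cV=\bigoplus_{\beta}(V_{w})_{\beta}\otimes\cO(-\beta),
\]
and $\wt X_{w}$ lies in its bundle of lines. We write $L$ for $\wt L$, and put
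\[
M=L\otimes\cO(-J).
\]

Identify $H^{0}(\mathbb{P},\cO(\gamma))$ with the space of differential operators of degree $\gamma$ in the variables $z$, with constant coefficients. For $\gamma=\beta-J$ with $\beta\in\mathbb{N}^{n}$, its dual is $\mathbb{C}[z]_{\gamma}$. By (3.1) and Lemma 3.4,
\begin{equation}
H^{0}(\wt X_{w},M)^{\ast}=V_{w}\langle J\rangle,\qquad
\langle\wt R_{w}^{u}\rangle=V_{w}^{u}\langle J\rangle .\tag{4.1}
\end{equation}

Let $\mathbb{A}=\bigoplus_{\omega}H^{0}(\mathbb{P},\cO(c(\omega)))$, the sum over the nonempty words that are no longer than those in $\xi_{w}$. For $t=(t_{\omega})\in\mathbb{A}$, the sum $\sum t_{\omega}E_{[\omega]}$ is a nilpotent endomorphism of $\cV$. Let $g_{t}$ be its exponential. On each fibre $g_{t}$ lies in the image $U_{w}$ of $U$ in $GL(V_{w})$. So $g_{t}$ preserves $\wt X_{w'}$ for all $w'\leq w$, and it acts on $M$.

The transpose of multiplication by a section of $\cO(\gamma)$ is the corresponding differential operator. Therefore $g_{t}$ acts on $V_{w}\langle J\rangle$ as the operator $g$ of Definition 5, evaluated at $t$. In particular
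\begin{equation}
\langle g_{t}\wt R_{w}^{v}\rangle=g_{t}V_{w}^{v}\langle J\rangle .\tag{4.2}
\end{equation}

\textbf{4.2. The intersection.} Consider the scheme
\[
Y=Y_{u,v}^{w}=\wt R_{w}^{u}\cap g_{t}\wt R_{w}^{v}\subseteq\wt X_{w}.
\]
Let $D_{1},D_{2},D_{3}$ be its intersections with $\wt\partial^{u}$, $g_{t}\wt\partial^{v}$ and $\wt\partial_{w}$. For $I\subseteq\{1,2,3\}$ put $D_{I}=\sum_{k\in I}D_{k}$, and let $D=D_{1}+D_{2}+D_{3}$. Let $\cF_{1},\cF_{2},\cF_{3}$ be the structure sheaves of $\wt R_{w}^{u}$, $g_{t}\wt R_{w}^{v}$ and $\wt X_{w}$, except that for $k\in I$ we replace $\cF_{k}$ by the ideal sheaf in it of $\wt\partial^{u}$, $g_{t}\wt\partial^{v}$ or $\wt\partial_{w}$ respectively.

\begin{quote}
\textbf{Lemma 4.1.} \textsl{For general $t\in\mathbb{A}$ the following hold, where $Y$ may be empty or disconnected.}

\textsl{(1) $Y$ is normal and Cohen--Macaulay, of pure dimension $d+|J|$. The subschemes $D_{1},D_{2},D_{3},H$ are reduced divisors on $Y$ without common components.}

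\textsl{(2) The derived tensor product of $\cF_{1},\cF_{2},\cF_{3}$ and $\cO(-H)$ on $\wt X_{w}$ is $\cO_{Y}(-D_{I}-H)$. This is a maximal Cohen--Macaulay sheaf on $Y$.}

\textsl{(3) The pair $(Y,D+H)$ is log canonical, and $\omega_{Y}\cong M(-D-H)$.}
\end{quote}

\textbf{Proof.} We first let $t$ vary. Take a point of $\mathbb{A}\times\wt X_{w}$. After trivializing the $T$--bundle near its image in $\mathbb{P}$, write it as $(t_{0},q_{0},\eta_{0})$ with $\eta_{0}\in X_{y}^{\circ}$. Near this point there is a morphism
\[
\Phi(t,q,\eta)=\big(q,\ \pi(\eta),\ \sigma(\eta),\ \pi(g_{t}(q)^{-1}\eta)\big)\in\mathbb{P}\times X_{y}^{\circ}\times\Lambda_{y}\times X_{y}^{\circ}.
\]

We claim that $\Phi$ is smooth at the point. By Lemma 3.2 its source and target are both smooth over $\mathbb{P}\times O_{y}$. So it suffices to check the fibre over $(q_{0},\eta_{0})$, where $\Phi$ is the map $t\mapsto g_{t}(q_{0})^{-1}\eta_{0}\in X_{y}^{\circ}$. The bundles $\cO(c(\omega))$ are globally generated, and the $E_{[\omega]}$ span the Lie algebra of $U_{w}$. Hence $t\mapsto\sum t_{\omega}(q_{0})E_{[\omega]}$ is a linear surjection onto this Lie algebra. The exponential map of $U_{w}$ is an isomorphism, and $U_{w}$ is transitive on $X_{y}^{\circ}$. This proves the claim.

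By Lemma 3.2, the sheaves $\cO(-H),\cF_{1},\cF_{3},\cF_{2}$ are pulled back under $\Phi$ from the four factors, in this order. The total space of the family $Y$ is the inverse image of
\[
\mathbb{P}\times\Sigma_{y}^{u}\times\Lambda_{y}\times\Sigma_{y}^{v},
\]
and $H,D_{1},D_{3},D_{2}$ are the inverse images of the boundaries of these four factors.

The last three factors are open subsets of Richardson varieties. By (3.2) each is normal and Cohen--Macaulay and forms a log canonical pair with its boundary. The ideal sheaf of that boundary is the dualizing sheaf, so it is maximal Cohen--Macaulay. These properties pass to products and to smooth inverse images, and sheaves pulled back from different factors have no higher Tor. So (1), (2) and log canonicity hold for the total space, with $\dim\mathbb{A}$ added to the dimension.

They then hold for a general fibre. For the statements on Tor, dimension and the Cohen--Macaulay property this follows from generic flatness. Normality and reducedness pass to general fibres in characteristic zero. For log canonicity apply generic smoothness to the strata of a log resolution.

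It remains to compute $\omega_{Y}$. Let $Y_{0}\subseteq Y$ be the open set where $\wt X_{w}$, $\wt R_{w}^{u}$ and $g_{t}\wt R_{w}^{v}$ are all smooth. The factors above are normal, so the complement of $Y_{0}$ has codimension at least two. By (3.2) and (3.4),
\[
\omega_{\wt X_{w}}\cong\omega_{\mathbb{P}}\otimes L^{-1}(-\wt\partial_{w}),\qquad
\omega_{\wt R_{w}^{u}}\cong\omega_{\mathbb{P}}(-\wt\partial^{u}-\wt\partial_{w}).
\]
So the normal bundle of $\wt R_{w}^{u}$ has determinant $L(-D_{1})$ on $Y_{0}$. Likewise that of $g_{t}\wt R_{w}^{v}$ has determinant $L(-D_{2})$. The two varieties meet properly, and adjunction gives
\[
\omega_{Y_{0}}\cong\omega_{\mathbb{P}}\otimes L^{-1}(-D_{3})\otimes L(-D_{1})\otimes L(-D_{2})\cong M(-D-H).
\]
Both $\omega_{Y}$ and $M(-D-H)$ are reflexive, so the isomorphism extends to $Y$. \sq

\textbf{4.3. Vanishing.} From here on $t$ is general.

\begin{quote}
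\textbf{Lemma 4.2.} \textsl{Let $Y\neq\emptyset$ and $k\in\{1,2,3\}$. There is a log canonical pair $(Y,\Delta_{k})$ such that $M-K_{Y}-\Delta_{k}$ is ample and every component of $D_{j}$, $j\neq k$, has coefficient one in $\Delta_{k}$. Consequently,}
\[
H^{i}(Y,M(-D_{I}))=0\qquad\text{\textsl{for $i>0$ and $I\neq\{1,2,3\}$.}}
\]
\end{quote}

\textbf{Proof.} The coordinate $p_{u}$ gives a section of $L\otimes\cO(u\rho-\rho)$. By (3.1) its zero set on $Y$ is $D_{1}$. In the same way the translate of $p_{v}$ by $g_{t}$ has zero set $D_{2}$, and $p_{w}$ has zero set $D_{3}$. The bundle $L$ is ample over $\mathbb{P}$. So adding a large multiple of $H$ to the divisor of the $k$--th section gives an ample effective Cartier divisor $\Theta$, supported on $D_{k}\cup H$.

Put $\Delta_{k}=D+H-\varepsilon\Theta$ for small rational $\varepsilon>0$. It is effective and at most $D+H$, so the pair is log canonical. By Lemma 4.1(3), $M-K_{Y}-\Delta_{k}\sim_{\mathbb{Q}}\varepsilon\Theta$. For the last assertion choose $k\notin I$ and apply (3.6) to each connected component of $Y$. \sq

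\textbf{4.4. The span of the intersection.} Write $S_{u,v}^{w}$ for the space $V_{w}^{u}\langle J\rangle\cap g_{t}V_{w}^{v}\langle J\rangle$.

\begin{quote}
\textbf{Lemma 4.3.} \textsl{We have $H^{0}(Y_{u,v}^{w},M)^{\ast}=\langle Y_{u,v}^{w}\rangle=S_{u,v}^{w}$.}
\end{quote}

\textbf{Proof.} Apply Lemma 4.2, with $k=3$, to $Y_{e,e}^{w}=\wt X_{w}$. The components of $\wt\partial^{e}$ and of $g_{t}\wt\partial^{e}$ are log canonical centres of the resulting pair. By the argument for (3.7), each of $\wt R_{w}^{u}$ and $g_{t}\wt R_{w}^{v}$ is a log canonical centre, or empty, or all of $\wt X_{w}$. So (3.6) provides the hypothesis of Lemma 3.3 for these two subvarieties. Their spans are given by (4.1) and (4.2). \sq

For $w'\leq w$, restriction of sections from $\wt X_{w}$ to $\wt X_{w'}$ is dual to the inclusion $V_{w'}\langle J\rangle\subseteq V_{w}\langle J\rangle$. Hence $\langle Y_{u,v}^{w'}\rangle=S_{u,v}^{w'}$ also when the span is taken in $\wt X_{w}$.

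\section{Multiplication in the rings $K(G/B)$ and $K(G/P)$}

\textbf{5.1. Proof of Theorems 1 and 2.} By Remark 1 it suffices to prove Theorem 2. We treat the two bases together. For the Demazure basis let $f=C_{u,v}^{w}(T)$ and $I=\{1,2\}$. For the Grothendieck basis let $f=K_{u,v}^{w}(T)$ and $I=\{3\}$. Write $I'$ for the complement of $I$, and $\partial S$ for $\partial_{C}S_{u,v}^{w}$ or $\partial_{K}S_{u,v}^{w}$ accordingly.

Expand $f=\sum_{J}f_{J}x^{J}$ as a formal power series in the $e^{-\alpha_{i}}-1$, and fix $J$. Choose $t\in\mathbb{A}$ with algebraically independent coordinates, and general enough for \S 4 to apply to all triples of elements $\leq w$. This is possible because points with algebraically independent coordinates are Zariski dense. The spaces of Definition 5 then have the same dimensions at $t$ as over $\mathbb{Q}(t)$.

We first isolate $f_{J}$. The class on $\mathbb{P}$ associated with $1-e^{-\alpha_{i}}$ is the structure sheaf of a hyperplane in the $i$--th factor, or zero if that factor is a point. Also $\chi(\mathbb{P}^{j},\cO(-1))$ is $0$ for $j>0$ and $1$ for $j=0$. Therefore
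\[
\chi(\mathbb{P},\wt f\cdot\cO(-H))=(-1)^{|J|}f_{J}.
\]
By (3.3) and (3.5), the left side is the Euler characteristic of the derived tensor product of $\cF_{1},\cF_{2},\cF_{3}$ and $\cO(-H)$ at $t=0$. The sheaves $\cF_{1},\cF_{2}$ have finite Tor--dimension, so this Euler characteristic does not depend on $t$. Lemma 4.1(2) now gives
\[
(-1)^{|J|}f_{J}=\chi(Y,\cO_{Y}(-D_{I}-H)).
\]

By Lemma 4.1, Serre duality applies to $\cO_{Y}(-D_{I}-H)$, and
\[
\mathcal{H}om(\cO_{Y}(-D_{I}-H),\omega_{Y})\cong M(-D_{I'}).
\]
Since $\dim Y=d+|J|$, Lemma 4.2 yields
\begin{equation}
(-1)^{d}f_{J}=\chi(Y,M(-D_{I'}))=\dim H^{0}(Y,M(-D_{I'})).\tag{5.1}
\end{equation}
This holds also when $Y$ is empty.

The divisors $D_{k}$ are reduced, and
\[
D_{1}=\bigcup_{u\lessdot u'}Y_{u',v}^{w},\qquad
D_{2}=\bigcup_{v\lessdot v'}Y_{u,v'}^{w},\qquad
D_{3}=\bigcup_{w'\lessdot w}Y_{u,v}^{w'}.
\]
By Lemma 4.3, a section of $M$ on $Y$ is a linear form on $S_{u,v}^{w}$. It vanishes on one of the reduced schemes in these unions exactly when it annihilates the corresponding subspace $S_{u',v}^{w}$, $S_{u,v'}^{w}$ or $S_{u,v}^{w'}$. Thus
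\begin{equation}
H^{0}(Y,M(-D_{I'}))=\big(S_{u,v}^{w}/\partial S\big)^{\ast}.\tag{5.2}
\end{equation}

The number of leading terms of a finite dimensional subspace is its dimension. The leading terms of $\partial S$ are among those of $S_{u,v}^{w}$. So the dimension in (5.2) is the number of critical terms of level $J$, and by (5.1) it equals $(-1)^{d}f_{J}$. It vanishes for all but finitely many $J$, so the power series is a polynomial and equals $f$. \sq

\textbf{Example 3.} Let $n=3$, with $a_{13}=a_{31}=0$, $a_{12}=-a$ and $a_{32}=-b$, where $a,b\geq1$. Take $w=s_{1}s_{3}s_{2}$, $u=v=s_{2}$ and $J=0$, so that $d=1$. The space $V_{w}^{s_{2}}$ has the basis
\[
F_{1}^{i}F_{3}^{j}(2),\qquad 0\leq i\leq a+1,\quad 0\leq j\leq b+1,
\]
and has codimension $4$ in $V_{w}$. Here $Y$ is a curve of bidegree $(a,b)$ on $R_{w}^{s_{2}}\cong\mathbb{P}^{1}\times\mathbb{P}^{1}$, and $L$ has bidegree $(a+1,b+1)$. Each $D_{k}$ is cut out on $Y$ by one line from each ruling. One finds
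\[
\dim S_{u,v}^{w}=(a+2)(b+2)-4,\quad \dim\partial_{C}S_{u,v}^{w}=a+b,\quad \dim\partial_{K}S_{u,v}^{w}=2a+2b .
\]
Hence
\[
C_{u,v}^{w}=-(ab+a+b),\qquad K_{u,v}^{w}=-ab .
\]
For $a=b=1$ the second value is the coefficient $-1$ in the identity $\Omega_{(1)}^{2}=\Omega_{(2)}+\Omega_{(1,1)}-\Omega_{(2,1)}$ on the Grassmannian of planes in $\mathbb{C}^{4}$.

\bigskip
\textbf{5.2. Partial flag varieties.} Let $G$ be semisimple and $P\supseteq B$ parabolic. Let $\overline{W}\subseteq W$ be the set of minimal coset representatives. Pullback along $G/B\to G/P$ is an injective ring map, in ordinary and in equivariant $K$--theory. It carries the Grothendieck class of $w\in\overline{W}$ to $\Omega_{w}$; see [Br$_2$] and [Du, \S 5.2]. Theorems 1 and 2 therefore give the following.

\begin{quote}
\textbf{Corollary 1.} \textsl{Let $u,v,w\in\overline{W}$. The structure constant of $K(G/P)$ in the Grothendieck basis is $(-1)^{d}$ times the number of $K$--critical words for $(u,v,w)$. The coefficient of $x^{J}$ in the structure constant of $K_{T}(G/P)$ is $(-1)^{d}$ times the number of $K$--critical terms of level $J$.}
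\end{quote}

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item[{[A]}] F. Ambro, Quasi-log varieties, Proc. Steklov Inst. Math. 240 (2003), 214--233.

\item[{[AGM]}] D. Anderson, S. Griffeth and E. Miller, Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces, J. Eur. Math. Soc. 13 (2011), 57--84.

\item[{[BK]}] S. Baldwin and S. Kumar, Positivity in $T$-equivariant $K$-theory of flag varieties associated to Kac-Moody groups II, Represent. Theory 21 (2017), 35--60.

\item[{[Br$_1$]}] M. Brion, Positivity in the Grothendieck group of complex flag varieties, J. Algebra 258 (2002), 137--159.

\item[{[Br$_2$]}] M. Brion, Lectures on the geometry of flag varieties, arXiv: math/0410240.

\item[{[Bu]}] A. S. Buch, A Littlewood-Richardson rule for the $K$-theory of Grassmannians, Acta Math. 189 (2002), 37--78.

\item[{[Du]}] H. Duan, Multiplicative rule in the Grothendieck cohomology of a flag variety, arXiv: math/0411588.

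\item[{[F]}] O. Fujino, Fundamental theorems for the log minimal model program, Publ. Res. Inst. Math. Sci. 47 (2011), 727--789.

\item[{[FGLX]}] N. J. Y. Fan, P. L. Guo, C. Li and R. Xiong, Schubert calculus in the eye of the storm, arXiv: 2611.25956.

\item[{[GK]}] R. Goldin and A. Knutson, Schubert structure operators and $K_{T}^{\ast}(G/B)$, arXiv: 1909.05283.

\item[{[GrK]}] W. Graham and S. Kumar, On positivity in $T$-equivariant $K$-theory of flag varieties, arXiv: 0801.2776.

\item[{[GZ]}] R. Goldin and C. Zhong, Structure constants in equivariant oriented cohomology of flag varieties, arXiv: 2009.03466.

\item[{[HY]}] R. Hodges and H. Yin, The weight of three flags, arXiv: 2612.45309.

\item[{[KK]}] B. Kostant and S. Kumar, $T$-equivariant $K$-theory of generalized flag varieties, J. Differential Geom. 32 (1990), 549--603.

\item[{[KS]}] S. Kumar and K. Schwede, Richardson varieties have Kawamata log terminal singularities, Int. Math. Res. Not. 2014, 842--864.

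\item[{[Ku$_1$]}] S. Kumar, Kac-Moody groups, their flag varieties and representation theory, Progr. Math. 204, Birkh\"auser, 2002.

\item[{[Ku$_2$]}] S. Kumar, Positivity in $T$-equivariant $K$-theory of flag varieties associated to Kac-Moody groups (with an appendix by M. Kashiwara), J. Eur. Math. Soc. 19 (2017), 2469--2519.

\item[{[KWY]}] A. Knutson, A. Woo and A. Yong, Singularities of Richardson varieties, Math. Res. Lett. 20 (2013), 391--400.

\item[{[KZ]}] A. Knutson and P. Zinn-Justin, Schubert puzzles and integrability I: invariant trilinear forms, Commun. Amer. Math. Soc. 6 (2026), 1--67.

\item[{[La]}] T. Lam, A combinatorial rule for Schubert multiplication, arXiv: 2612.22673.

\item[{[Le]}] B. Leclerc, Dual canonical bases, quantum shuffles and $q$-characters, Math. Z. 246 (2004), 691--732.

\item[{[LL]}] V. Lakshmibai and P. Littelmann, Richardson varieties and equivariant $K$-theory, J. Algebra 260 (2003), 230--260.

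\item[{[LS]}] C. Lenart and M. Shimozono, Equivariant $K$-Chevalley rules for Kac-Moody flag manifolds, arXiv: 1203.3237.

\item[{[ST]}] H. Spink and V. Tewari, A nonnegative formula for Schubert structure constants, arXiv: 2612.18835.

\item[{[W]}] M. Willems, $K$-th\'eorie \'equivariante des vari\'et\'es de Bott-Samelson. Application \`a la structure multiplicative de la $K$-th\'eorie \'equivariante des vari\'et\'es de drapeaux, arXiv: math/0412152.
\end{enumerate}

\end{document}
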